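\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\fs}{\textit{fs}}
\DeclareMathOperator{\val}{\textit{val}}

\title{Higher Jumps and the Thin Set Version of Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

How much information can a computable coloring force into a set whose
finite sums omit just one of infinitely many colors? Hirschfeldt and
Reitzes~\cite{HR} showed that it can force in the halting problem. We
show that it can force in the third jump. We use standard notation
from computability theory. For $S \subseteq \mathbb N$, the set
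$\fs(S)$ consists of all sums of one or more distinct elements of $S$.

\begin{defn}
\emph{Hindman's Theorem} (HT)~\cite{Hindman}: If $c : \mathbb N
\rightarrow \mathbb N$ has finite range, then $c$ is constant on
$\fs(S)$ for some infinite $S$.
\end{defn}

\begin{defn}
thin-HT~\cite{HR}: If $c : \mathbb N \rightarrow \mathbb N$, then
there are an infinite $S$ and an $i$ such that $c$ does not take the
value $i$ on $\fs(S)$.
\end{defn}

In both cases $c$ is an \emph{instance} and $S$ is a \emph{solution}.
A solution to $\min(c,1)$ as an instance of HT is a solution to $c$ as
an instance of thin-HT. Thus upper bounds pass from HT to thin-HT, and
lower bounds pass in the opposite direction.

Blass, Hirst, and Simpson~\cite{BHS} proved HT in ACA$_0^+$, and built
a computable instance of HT whose solutions all compute $\emptyset'$.
Towsner~\cite{T} found a computable instance without $\Sigma^0_2$
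solutions, and Liao~\cite{Liao} one without $\Pi^0_3$ solutions. In
the other direction, Liu and Patey~\cite{LP} proved that for any
nonarithmetic set $C$, every arithmetic instance of HT has a solution
that does not compute $C$. Hence only arithmetic sets can be encoded
into all solutions to a computable instance of HT or thin-HT.

For thin-HT, the main theorem of \cite{HR} gives a computable instance
whose solutions all compute $\emptyset'$. The results of \cite{HR} on
sums of two elements also give a computable instance whose solutions
all have diagonally noncomputable (DNC) degree relative to
$\emptyset'$, and are not $\Sigma^0_2$. We raise these bounds by two
and three jumps, respectively.

\begin{thm}
\label{codethm}
Some computable instance of \textup{thin-HT} has only solutions that
compute $\emptyset'''$.
\end{thm}

\begin{thm}
\label{dncthm}
Some computable instance of \textup{thin-HT} has only solutions that
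are of DNC degree relative to $\emptyset^{(4)}$ and have no infinite
$\Sigma^0_5$ subset.
\end{thm}

Both proofs relativize. Replacing a coloring $c$ by $\min(c,k-1)$
gives the following, whose case $k=2$ improves the lower bounds for HT
quoted above.

\begin{cor}
For each $k \geq 2$ there are computable $c_0,c_1 : \mathbb N
\rightarrow k$ such that, for every infinite $S$, if $\fs(S)$ omits
one of the $k$ colors of $c_0$ then $S$ computes $\emptyset'''$, and
if it omits one of the $k$ colors of $c_1$ then $S$ is not
$\Sigma^0_5$.
\end{cor}

Like the colorings in \cite{BHS,HR}, ours are based on gaps in binary
expansions, and we follow \cite{HR} in using divisibility properties
of a count to produce infinitely many colors. What we count is
different. We attach an ordered tree to each number, and evaluate that
tree using a nonassociative operation on three elements. (It is well
known that Hindman's Theorem fails for nonassociative products; see
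Moore~\cite{M}.) The proof of Theorem~\ref{dncthm} also uses Liao's
method of requests~\cite{Liao}.

Section~\ref{lists} develops the combinatorics of these trees.
Theorem~\ref{codethm} is proved in Section~\ref{encoding}, and
Theorem~\ref{dncthm} in Section~\ref{hard}. Our results do not
determine the exact strength of thin-HT, and in particular do not
settle whether it implies HT. We return to this point in
Section~\ref{open}.

\section{Lists and Their Values}
\label{lists}

We identify $x>0$ with the set of exponents in its binary expansion,
and write $\lambda(x)$ and $\mu(x)$ for the least and greatest of
these. Write $x \ll y$ if $\mu(x)<\lambda(y)$. A set of positive
integers is \emph{apart} if $x \ll y$ whenever $x<y$ are in it. If $H$
is apart and $x \ll y$ are in $\fs(H)$, then $x+y \in \fs(H)$. By
Lemma 4.1 of \cite{BHS}, every infinite $S$ computes an infinite apart
set $H$ with $\fs(H) \subseteq \fs(S)$.

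Given an ultrafilter $p$ on the positive integers, ``for almost all
$x$'' means for all $x$ in some member of $p$. Recall that $p$ is
\emph{idempotent} if a property $\Theta(x)$ holds for almost all $x$
exactly when, for almost all $x$, we have $\Theta(x+y)$ for almost all
$y$. For every infinite $S$ there is an idempotent $p$ that contains
$\fs(S \setminus F)$ for every finite $F$ (see Lemma 5.11 of
\cite{HS}). We call such a $p$ an idempotent \emph{on $S$}. A function
with finite range has a \emph{limit} along $p$, namely its value at
almost all $x$. If $p$ is idempotent then the limit $r$ of $x \bmod
2^n$ satisfies $r+r=r$, so $\lambda(x) \geq n$ for almost all $x$.

Define an operation on $\mathbb Z_3$ and a function $f : \mathbb Z_3
\rightarrow \mathbb N$ by
\[
a * b = 1-a-b, \qquad f(0)=0, \quad f(1)=1, \quad f(2)=3.
\]
The operation is a permutation in each argument, and satisfies
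$a*a=a+1$ and $a*(a+1)=a$. The function $f$ is injective modulo $7$.
Moreover,
\begin{equation}
\label{unit}
f(\xi)+f(\xi+1)-2f(\eta) \not\equiv 0 \pmod 7 \quad \text{for all }
\xi,\eta \in \mathbb Z_3,
\end{equation}
since $f(\xi)+f(\xi+1) \in \{1,3,4\}$ and $2f(\eta) \in \{0,2,6\}$.

A \emph{list} is a finite sequence of strings in $\mathbb
N^{<\omega}$, called its \emph{entries}. We write $AB$ for the
concatenation of lists $A$ and $B$. The \emph{nodes} of $A$ are the
prefixes of its entries. We form a tree from these nodes, adding for
each position in the list a new \emph{leaf} as a child of the entry in
that position. Leaves do not count as nodes, so every node has a
child. Each position in the list determines a branch from the root to
its leaf. We order the children of a node by the first position whose
branch passes through them. All children but the first are
\emph{trailing}.

\begin{defn}
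Leaves have \emph{value} $0$. A node $\nu$ whose children have values
$a_1,\ldots,a_k$, in order, has value $(\cdots((a_1*a_2)*a_3)
\cdots)*a_k$. Let $\val(A)$ be the value of the root, and let $N(A)$
be the sum of $f(a)$ over the values $a$ of all trailing children in
the tree, counted with multiplicity. For the empty list, both are $0$.
\end{defn}

For $\nu$ as in this definition, let $\pi_\nu(A)$ be the permutation
$a \mapsto (\cdots(a*a_2)\cdots)*a_k$ of $\mathbb Z_3$, which is the
identity if $k=1$. Let $\overline{\pi}_\nu(A)$ be the permutation $a
\mapsto \pi_\nu(A)(a*a_1)$. Say that $A$ is \emph{plain below
$\sigma$} if $\sigma$ is a prefix of the first entry of $A$ and
$\pi_\nu(A)$ is the identity for each proper prefix $\nu$ of $\sigma$.
In that case all prefixes of $\sigma$ have value $\val(A)$.

\begin{lem}
\label{glue}
Suppose that the common nodes of $A$ and $B$ are exactly the prefixes
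of $\sigma$, and that $B$ is plain below $\sigma$. Let $s$ and $s'$ be
the values of $\sigma$ in $A$ and in $AB$, and let $b$ be the value of
the first child of $\sigma$ in $B$.
\begin{enumerate}
\item The number $N(AB)-N(B)-f(b)$ depends only on $A$, $\sigma$, and
$s'$.
\item We have $\val(AB)=\val(A)$ if and only if $s'=s$. In this case
$N(AB)=N(A)+N(B)+f(b)$.
\item If $A$ is plain below a prefix $\tau$ of $\sigma$, then so is
$AB$. If $A$ is plain below $\sigma$, then $N(AB)=N(A)+N(B)+f(b)$.
\item If $B$ is plain below a proper extension of $\sigma$, then
$b=\val(B)$ and $s'=s*\val(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The tree of $AB$ arises from that of $A$ as follows. After the
children of $\sigma$ we append all of its children in $B$. After the
children of each proper prefix $\nu$ of $\sigma$ we append the
trailing children of $\nu$ in $B$. The appended children keep their
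subtrees, and hence their values. Thus $s'=\overline{\pi}_\sigma(B)(s)$,
which gives (4).

The children appended to a proper prefix $\nu$ of $\sigma$ act on its
value by $\pi_\nu(B)$, which is the identity. So the values in $AB$ of
the nodes of $A$ are found by resetting the value of $\sigma$ to $s'$
in the tree of $A$, and then recomputing the values of the proper
prefixes of $\sigma$. As $*$ is a permutation in each argument, the
resulting value of the root is an injective function of $s'$. The
trailing children in $AB$ are those of $A$, with their new values;
those of $B$, with their old values; and the first child of $\sigma$
in $B$. These remarks give (1) and (2).

If $A$ is plain below $\tau$, then for each proper prefix $\nu$ of
$\tau$ the trailing children of $\nu$ in $A$ keep their values, so
$\pi_\nu(AB)=\pi_\nu(B)\pi_\nu(A)$ is the identity. If $A$ is plain
below $\sigma$, then no prefix of $\sigma$ is a trailing child, so no
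trailing child of $A$ changes its value. This proves (3).
\end{proof}

A \emph{path} is a nonempty set of strings, finite or infinite, that
is closed under prefixes and linearly ordered by the prefix relation.
Relative to a path $G$, the \emph{top} of a nonempty list is its
longest node in $G$.

\begin{defn}
Let $p$ be idempotent. A function $L$ from positive integers to lists
\emph{converges to $G$ along $p$} if the following hold.
\begin{enumerate}
\item For almost all $x$, we have $L(x+y)=L(x)L(y)$ for almost all
$y$.
\item Each $\sigma \in G$ is a prefix of the first entry of $L(x)$ for
almost all $x$.
\item Each $\sigma \notin G$ fails to be a node of $L(x)$ for almost
all $x$.
\end{enumerate}
\end{defn}

The last part of the next lemma says that two limits with finite range
suffice to tell whether $G$ is infinite.

\begin{lem}
\label{limit}
Let $L$ converge to $G$ along $p$, and let $\xi$ be the limit of
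$\val(L(x))$.
\begin{enumerate}
\item For each $\sigma \in G$, the list $L(x)$ is plain below $\sigma$
for almost all $x$.
\item If $G$ is infinite then, for almost all $x$, the value $s$ of
the top of $L(x)$ satisfies $s*\xi=s$.
\item Let $\eta=\xi$ if $G$ is infinite, and $\eta=\xi+2$ otherwise.
For each $q \geq 1$ we have $N(L(x)) \equiv -f(\eta) \pmod q$ for
almost all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $x$ is taken from a suitable member of $p$, and $y$ from a
suitable member of $p$ depending on $x$. Since $L(x)$ has finitely
many nodes, the common nodes of $L(x)$ and $L(y)$ are exactly the
prefixes of the top of $L(x)$.

Let $\nu \in G$ have a successor in $G$. This successor is the first
child of $\nu$ in both $L(x)$ and $L(y)$. The trailing children of
$\nu$ in $L(x+y)$ are therefore those in $L(x)$ followed by those in
$L(y)$, with unchanged subtrees. So
$\pi_\nu(L(x+y))=\pi_\nu(L(y))\pi_\nu(L(x))$. By idempotence, the
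limit of $\pi_\nu(L(x))$ equals its own square, and hence is the
identity. This proves (1). If $G$ has a longest element $\sigma$, then
the same argument, applied to all the children of $\sigma$, shows that
$\overline{\pi}_\sigma(L(x))$ is the identity for almost all $x$.

Now let $\sigma$ be the top of $L(x)$. By (1), Lemma~\ref{glue}
applies to $A=L(x)$ and $B=L(y)$. As $\val(L(x+y))=\xi=\val(L(x))$, we
have $s'=s$ and
\begin{equation}
\label{add}
N(L(x+y))=N(L(x))+N(L(y))+f(b).
\end{equation}
If $G$ is infinite, then $B$ is plain below a proper extension of
$\sigma$. Hence $b=\xi$ and $s=s'=s*\xi$, proving (2).

If $G$ is finite, then $\sigma$ is its longest element. The value of
$\sigma$ in $B$ is $\xi$, so $\pi_\sigma(B)(b)=\xi$. Since
$\overline{\pi}_\sigma(B)$ is the identity, we also have
$\pi_\sigma(B)(\xi*b)=\xi$. Thus $\xi*b=b$, which means that
$b=\xi+2$.

In both cases $b=\eta$. By (\ref{add}), the limit $n$ of $N(L(x))$
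modulo $q$ satisfies $n \equiv 2n+f(\eta)$, which is (3).
\end{proof}

We next describe a situation in which $N$ takes every value modulo
$q$. Fix a path $G$ and a power $q$ of $7$.

\begin{defn}
A nonempty list $A$ is \emph{balanced} if $N(A) \equiv -f(\eta) \pmod
q$ for some $\eta \in \mathbb Z_3$. It is \emph{detached} if it is
balanced and plain below its own top. A list $B$ \emph{follows} $A$ if
all common nodes of $A$ and $B$ are in $G$, and the top of $B$
properly extends the top of $A$.
\end{defn}

\begin{lem}
\label{drift}
Let $A_0,\ldots,A_{18q}$ be nonempty lists, each following all the
earlier ones, with $A_l$ detached for $l>0$. For each $r$ there are
$0<l_1<\cdots<l_k$ such that $N(A_0A_{l_1}\cdots A_{l_k}) \equiv r
\pmod q$.
\end{lem}

\begin{proof}
By the pigeonhole principle, after deleting some lists and
renumbering, we have $A_1,\ldots,A_n$ with $n=2q$, and $\xi,\eta$ such
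that $\val(A_l)=\xi$ and $N(A_l) \equiv -f(\eta) \pmod q$ for $1 \leq
l \leq n$. Let $\sigma_l$ be the top of $A_l$, and let $C_l=A_l \cdots
A_n$. The common nodes of $A_l$ and $C_{l+1}$ are the prefixes of
$\sigma_l$, and $\sigma_{l+1}$ properly extends $\sigma_l$. Downward
induction, using parts (3) and (4) of Lemma~\ref{glue}, shows that
$C_l$ is plain below $\sigma_l$ for $l \geq 1$, and that for $1 \leq l
< n$,
\begin{align*}
\val(C_l) &= \xi*\val(C_{l+1}),\\
N(C_l) &= N(A_l)+N(C_{l+1})+f(\val(C_{l+1})).
\end{align*}
Hence $\val(C_l)$ is $\xi$ for even $l$ and $\xi+1$ for odd $l$, and
\[
N(C_l)-N(C_{l+2}) \equiv f(\xi)+f(\xi+1)-2f(\eta) \pmod q.
\]
By (\ref{unit}), the right side is invertible modulo $q$. So the
numbers $N(C_2),N(C_4),\ldots,N(C_{2q})$ represent all residues modulo
$q$. For even $l \geq 2$, the list $C_l$ has value $\xi$ and is plain
below a proper extension of $\sigma_0$. By parts (1) and (4) of
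Lemma~\ref{glue}, the difference $N(A_0C_l)-N(C_l)$ is the same for
all such $l$.
\end{proof}

\section{Encoding $\emptyset'''$ into thin-HT}
\label{encoding}

We begin by attaching lists to numbers. Let $\emptyset'[a]$ be the
stage $a$ approximation in a computable enumeration of $\emptyset'$,
and let $\tau_a$ be the binary string $\emptyset'[a] \uh a$. Call a
string \emph{true} if it is a prefix of $\emptyset'$. Because numbers
never leave the enumeration, a true prefix of $\tau_a$ is a prefix of
$\tau_b$ for all $b \geq a$. Say that $y$ is \emph{far from} $x$ if $x
\ll y$ and $\tau_{\lambda(y)}$ extends $\emptyset' \uh (\mu(x)+1)$.
This is the case whenever $\lambda(y)$ is large enough.

Let $x$ have elements $a_0<\cdots<a_k$. Our first list is
\[
L_1(x)=(\tau_{a_0},\ldots,\tau_{a_k}).
\]
Let $G_1$ be the path of true strings.

The \emph{gaps} of $x$ are the pairs $(a_l,a_{l+1})$. The \emph{label}
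of such a gap is the longest common prefix of $\tau_{a_l}$ and
$\tau_{a_{l+1}}$. Its \emph{rank} is the number of earlier gaps of $x$
whose labels are prefixes of, or equal to, its label. Say that $x$ is
\emph{good} if the number of its gaps with true labels is odd.

For a binary string $\rho$, let $J(\rho)$ be the following string of
length $|\rho|$. Its $e$th term is the least $s$ with $0<s \leq
|\rho|$ such that $\Phi_e^{\rho \uh s}(e)$ halts within $s$ steps, or
$0$ if there is none. Define $g : \mathbb N \rightarrow \mathbb N$ in
the same way from $\emptyset'$, with no upper bound on $s$. Then $g
\equiv_{\mathrm T} \emptyset''$. Let $G_2$ be the path of prefixes of
$g$.

To form $L_2(x)$, take the gaps of $x$ of even rank, and sort them by
the lengths of their labels, putting earlier gaps first in case of a
tie. Then replace each gap by $J(\rho)$, where $\rho$ is its label.
Both $L_1$ and $L_2$ are computable. To treat them together, we call
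every positive integer \emph{$1$-good}, and use \emph{$2$-good} to
mean good.

\begin{lem}
\label{approx}
Let $j \in \{1,2\}$.
\begin{enumerate}
\item If $x$ is $j$-good then $L_j(x)$ is nonempty, and
$L_j(x+y)=L_j(x)L_j(y)$ for all $y$ far from $x$.
\item For each string $\sigma$, the following holds for all $j$-good
$x$ with $\lambda(x)$ large enough. If $\sigma \in G_j$ then $\sigma$
is a prefix of the first entry of $L_j(x)$, and otherwise $\sigma$ is
not a node of $L_j(x)$.
\item Along any idempotent, almost all $x$ are $j$-good, and $L_j$
converges to $G_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $j=1$ is immediate, so let $j=2$. Write $T(x)$ for the number
of gaps of $x$ with true labels.

Let $y$ be far from $x$. The gaps of $x+y$ are those of $x$, the new
gap $(\mu(x),\lambda(y))$, and those of $y$. The label of the new gap
is true, and extends every true label of $x$. So its rank is $T(x)$,
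and $T(x+y)=T(x)+1+T(y)$. The labels of $y$ extend $\emptyset' \uh
(\mu(x)+1)$, while the other labels have length at most $\mu(x)$.
Hence the rank of each gap of $y$ goes up by exactly $T(x)+1$ in
passing to $x+y$. The ranks of the gaps of $x$ do not change. If $x$
is good, then the new gap has odd rank and all other ranks keep their
parity, so $L_2(x+y)=L_2(x)L_2(y)$.

Again let $x$ be good, and let $\rho$ be the longest common prefix of
all $\tau_a$ with $a \in x$. Every label of $x$ extends $\rho$. Some
label equals $\rho$, as otherwise any two consecutive strings
$\tau_a$, and hence all of them, would share one further bit. Since
$x$ has a true label, $\rho$ is true. The first gap with label $\rho$
has rank $0$, so $J(\rho)$ is the first entry of $L_2(x)$. This
completes (1).

For each $l$, if $\lambda(x)$ is large enough then every label of $x$
extends $\emptyset' \uh l$. In particular the true string $\rho$ above
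is long, so $J(\rho)$ extends any given prefix of $g$. Now suppose
that $\sigma(e) \neq g(e)$, and take $l>\max(e,\sigma(e),g(e))$. Let
$\rho'$ extend $\emptyset' \uh l$. If $g(e)>0$ then
$J(\rho')(e)=g(e)$. If $g(e)=0$ then $J(\rho')(e)$ is either $0$ or
greater than $l$. In neither case does $J(\rho')$ extend $\sigma$.
This proves (2).

Finally, the equation $T(x+y)=T(x)+1+T(y)$ shows that along an
idempotent, $T(x)$ is odd for almost all $x$. So (3) follows from (1)
and (2).
\end{proof}

Let $P$ be a computable set of strings. For a string $\nu$, let
$\nu^P$ be the sequence of codes of those prefixes of $\nu$ that are
in $P$, in order of length. Let $L^P(x)$ be obtained from $L_2(x)$ by
replacing each entry $\nu$ by $\nu^P$, and let $G^P=\{\nu^P : \nu \in
G_2\}$. This path is computable from $g$, and is infinite just in case
infinitely many prefixes of $g$ are in $P$.

Every nonempty node of $L^P(x)$ has the form $\nu^P$ with $\nu \in P$,
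and determines $\nu$. For $\nu \in P$, the string $\nu^P$ is a node of
$L^P(x)$ if and only if $\nu$ is a node of $L_2(x)$, and it is in
$G^P$ if and only if $\nu \in G_2$. It follows that
Lemma~\ref{approx}, for $j=2$, remains true with $L^P$ and $G^P$ in
place of $L_2$ and $G_2$.

\begin{proof}[Proof of Theorem \ref{codethm}]
For a string $\nu$, let $K_m(\nu)$ be the set of $e<m$ such that
$\Phi_e^\nu(e)$ halts in fewer than $|\nu|$ steps. Let $Q_m$ be the
set of nonempty $\nu$ for which $K_m(\nu) \neq K_m(\nu \uh
(|\nu|-1))$. Abbreviate $L^{Q_m}$ and $G^{Q_m}$ to $L^m$ and $G^m$.
The path $G^m$ is finite, and from its longest element we can read off
$g' \uh m$. Put
\[
N_1(x)=N(L_1(x)), \qquad N_2(x)=N(L_2(x)), \qquad
N_3(x)=N(L^{\lambda(x)}(x)).
\]
Call an integer \emph{neutral} if it is congruent to $0$, $-1$, or
$-3$ modulo $7$. For an integer $n$, let $\kappa(n)=i$ if $n-1$ is
divisible by $7^{i+1}$ but not by $7^{i+2}$, and let $\kappa(n)=0$ if
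there is no such $i \geq 0$. Let $c(0)=0$, and for $x>0$ let
\[
c(x)=\begin{cases}
\kappa(N_1(x)) & \text{if $N_1(x)$ is not neutral,}\\
\kappa(N_2(x)) & \text{if $N_1(x)$ is neutral but $N_2(x)$ is not,}\\
\kappa(N_3(x)) & \text{otherwise.}
\end{cases}
\]

Let $Y$ be a solution to $c$, with $\fs(Y)$ omitting the color $i$. We
may assume that $Y$ is apart. Set $q=7^{i+2}$ and $r=1+7^{i+1}$. An
integer congruent to $r$ modulo $q$ is not neutral, and is sent to $i$
by $\kappa$. Say that a set $H$ \emph{avoids level $j$} if $N_j(x)
\not\equiv r \pmod q$ for all $x \in \fs(H)$. Then:
\begin{quote}
$(*)$\quad If $\fs(H) \subseteq \fs(Y)$, and $N_{j'}$ takes only
neutral values on $\fs(H)$ for all $1 \leq j'<j$, then $H$ avoids
level $j$.
\end{quote}
In the following three lemmas, $H$ is an infinite apart set and $p$ is
an idempotent on $H$. The words ``balanced'' and ``detached'' refer to
the modulus $q$.

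\begin{lem}
\label{low}
If $H$ avoids level $1$ then $H$ computes $\emptyset'$. If $H$ avoids
level $2$ then $H \oplus \emptyset'$ computes $g$.
\end{lem}

\begin{proof}
Suppose that $H$ avoids level $j \in \{1,2\}$, and work relative to
the path $G_j$. We claim that there is a bound $\ell$ on $\lambda(x)$
for the $j$-good $x \in \fs(H)$ with $L_j(x)$ detached. If not, then
by Lemma~\ref{approx}(2) we can choose such numbers
$x_0,\ldots,x_{18q}$, each far from the earlier ones, so that each
$L_j(x_l)$ follows the earlier lists. By Lemma~\ref{approx}(1),
applied from right to left, $L_j$ takes a sum of these numbers to the
concatenation of the corresponding lists. Lemma~\ref{drift} then gives
an $x \in \fs(H)$ with $N_j(x) \equiv r \pmod q$, contrary to
hypothesis.

Let $j=1$. Given $k$, search for an $x \in \fs(H)$ with
$\lambda(x)>\ell$ and a string $\sigma$ of length $k$ such that
$L_1(x)$ is balanced and all of its entries extend $\sigma$. The
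search succeeds, since by Lemma~\ref{limit} almost every $x$ works
with $\sigma=\emptyset' \uh k$. If the $\sigma$ we find is not true,
then the top of $L_1(x)$ is a proper prefix of $\sigma$. No proper
prefix of $\sigma$ has trailing children, so $L_1(x)$ is detached,
which contradicts the choice of $\ell$. Hence $\sigma=\emptyset' \uh
k$.

Let $j=2$. Given $k$, use $H \oplus \emptyset'$ to search for a good
$x \in \fs(H)$ with $\lambda(x)>\max(\ell,k)$ such that $L_2(x)$ is
balanced and is plain below
\[
\sigma=J(\emptyset' \uh \mu(x)) \uh k.
\]
By Lemma~\ref{limit}, almost every $x$ has these properties, with
$\sigma=g \uh k$. Suppose that for the $x$ we find there is a least
$e<k$ with $\sigma(e) \neq g(e)$. Then $g(e)>\mu(x)$. All terms of all
entries of $L_2(x)$ are at most $\mu(x)$, so the top of $L_2(x)$ is $g
\uh e=\sigma \uh e$. Thus $L_2(x)$ is detached, again a contradiction.
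Hence $\sigma=g \uh k$.
\end{proof}

\begin{lem}
\label{thinning}
Let $j \in \{1,2\}$. Then $H \oplus \emptyset^{(j)}$ computes an
infinite apart set $\widetilde H$ with $\fs(\widetilde H) \subseteq
\fs(H)$ such that $N_j$ takes only neutral values on $\fs(\widetilde
H)$.
\end{lem}

\begin{proof}
Work relative to $G_j$, and let $\xi$ be the limit of $\val(L_j(x))$
along $p$. We choose $y_0,y_1,\ldots \in \fs(H)$ in turn. Given the
earlier choices, let $\nu_n$ be the shortest element of $G_j$ that
properly extends the tops of all $L_j(y_l)$ with $l<n$. Search for a
$j$-good $y_n$, far from the earlier choices, such that
\begin{enumerate}
\item $L_j(y_n)$ follows the earlier lists and is plain below $\nu_n$;
\item $\val(L_j(y_n))=\xi$ and $N_j(y_n) \equiv -f(\xi) \pmod 7$; and
\item the value $s$ of the top of $L_j(y_n)$ satisfies $s*\xi=s$.
\end{enumerate}
These conditions are decidable from $\emptyset^{(j)}$, and hold for
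almost all numbers by Lemmas~\ref{limit} and~\ref{approx}. Let
$\widetilde H=\{y_0,y_1,\ldots\}$.

Let $z \in \fs(\widetilde H)$ have least summand $y_n$. By
Lemma~\ref{approx}(1), $L_j(z)$ is the concatenation of the lists of
the summands. We show by induction on the number of summands that
$L_j(z)$ is plain below $\nu_n$ and has value $\xi$, and that $N_j(z)
\equiv -f(\xi) \pmod 7$. This is given if $z=y_n$. Otherwise write
$z=y_n+z'$, and apply Lemma~\ref{glue} to $A=L_j(y_n)$ and
$B=L_j(z')$, with $\sigma$ the top of $A$. By induction, $B$ has value
$\xi$ and is plain below a proper extension of $\sigma$. So $b=\xi$
and $s'=s*\xi=s$. Parts (2) and (3) of that lemma complete the
induction.
\end{proof}

\begin{lem}
\label{high}
If $H$ avoids level $3$ then $H \oplus g$ computes $g'$.
\end{lem}

\begin{proof}
An \emph{$n$-chain for $m$} is a sequence $x_0,\ldots,x_n$ of good
elements of $\fs(H)$, each far from the earlier ones, such that
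$\lambda(x_0)=m$ and, relative to the path $G^m$, each $L^m(x_l)$
follows the earlier lists and is detached if $l>0$. The set of chains
is c.e.\ in $H \oplus g$.

Any sum of members of a chain that includes $x_0$ has least element
$m$, so $N_3$ of this sum is computed using $L^m$. By
Lemmas~\ref{drift} and~\ref{approx}(1), there are thus no $n$-chains
with $n \geq 18q$. On the other hand, almost all numbers are good, so
there are $0$-chains for infinitely many $m$. Let $n$ be greatest such
that there are $n$-chains for infinitely many $m$, and fix $\ell$ such
that there is no $(n+1)$-chain for any $m>\ell$.

Given $e$, search for an $n$-chain $x_0,\ldots,x_n$ for some
$m>\max(e,\ell)$. Let $\sigma$ be the longest element of $G^m$. For
almost all $y$, the number $y$ is good and far from $x_n$, the list
$L^m(y)$ has top $\sigma$, and this list shares no node outside $G^m$
with any $L^m(x_l)$. By parts (1) and (3) of Lemma~\ref{limit},
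$L^m(y)$ is also detached for almost all $y$. If the top of $L^m(x_n)$
were shorter than $\sigma$, such a $y$ would give an $(n+1)$-chain for
$m$. So the top of $L^m(x_n)$ is $\sigma$. We find this top using $g$,
and obtain $g'(e)$ from it.
\end{proof}

By $(*)$, the set $Y$ avoids level $1$, so it computes $\emptyset'$ by
Lemma~\ref{low}. By Lemma~\ref{thinning}, it computes an infinite
apart $Y_1$ with $\fs(Y_1) \subseteq \fs(Y)$ and $N_1$ neutral on
$\fs(Y_1)$. By $(*)$ this set avoids level $2$, so $Y$ computes $g
\equiv_{\mathrm T} \emptyset''$, again by Lemma~\ref{low}. Now
Lemma~\ref{thinning} gives a $Y$-computable infinite apart $Y_2$ with
$\fs(Y_2) \subseteq \fs(Y_1)$ and both $N_1$ and $N_2$ neutral on
$\fs(Y_2)$. This set avoids level $3$, so by Lemma~\ref{high}, $Y$
computes $g' \equiv_{\mathrm T} \emptyset'''$.
\end{proof}

\section{Hard Instances of thin-HT}
\label{hard}

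A function $h$ is \emph{DNC relative to $X$} if $h(e) \neq
\Phi_e^X(e)$ whenever the latter is defined, and a degree is DNC
relative to $X$ if it computes such a function. The main point in the
proof of Theorem~\ref{dncthm} is that the fourth jump can be
approximated along all idempotents at once.

\begin{lem}
\label{oracle}
There are uniformly computable sets $Z_w$, for $w>0$, such that for
every idempotent $p$ and every $e$, we have $Z_w(e)=\emptyset^{(4)}(e)$
for almost all $w$.
\end{lem}

\begin{proof}
The complement of $\emptyset^{(4)}$ is $\Pi^0_2$ relative to $g$. So
there is a computable relation $\Theta$ such that $e \notin
\emptyset^{(4)}$ if and only if for every $a$, some prefix $\nu$ of
$g$ satisfies $\Theta(e,a,\nu)$. Let $\ell_e(\nu)$ be the greatest $l
\leq |\nu|$ such that for every $a<l$, some prefix $\nu'$ of $\nu$
satisfies $\Theta(e,a,\nu')$. Let $P_e$ be the set of nonempty $\nu$
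with $\ell_e(\nu)>\ell_e(\nu \uh (|\nu|-1))$. Then $e \in
\emptyset^{(4)}$ if and only if $G^{P_e}$ is finite.

Put $e$ into $Z_w$ if and only if the list $A=L^{P_e}(w)$ satisfies
\[
N(A) \not\equiv -f(\val(A)) \pmod 7.
\]
Since $L^{P_e}$ converges to $G^{P_e}$ along every idempotent, and $f$
is injective modulo $7$, Lemma~\ref{limit}(3) gives the conclusion.
\end{proof}

To diagonalize, we use the following form of a lemma of
Liao~\cite{Liao}, who treats the case in which every increment is $1$.

\begin{lem}[essentially Liao~\cite{Liao}]
\label{request}
Let $R(n,w)$ and $d(n,w)$ be computable functions defined for
$n<\lambda(w)$, with $R(n,w)>0$ and $\mu(R(n,w))=n$. There is a
computable integer-valued function $M$ on the positive integers such
that
\[
M(R(n,w)+w)=M(w)+d(n,w)
\]
whenever $n<\lambda(w)$.
\end{lem}

\begin{proof}
Let $x_{>a}$ be the number whose elements are those of $x$ that exceed
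$a$. Define $h(n,w)$ for $n<\lambda(w)$ by recursion on $n$: with
$x=R(n,w)$, let
\[
h(n,w)=d(n,w)-\sum_{a \in x,\ a<n} h(a,x_{>a}+w).
\]
Let $M(t)=\sum_{a \in t,\ a<\mu(t)} h(a,t_{>a})$. Then $M(x+w)-M(w)$
is $h(n,w)$ plus the sum in the display, and so equals $d(n,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dncthm}]
We allot requests to requirements by the counting argument used in
\cite{Liao}. Fix $w>0$. Each $k=\langle e,u \rangle \leq \lambda(w)$
runs the enumeration of $W_e^{Z_w}$ for $\lambda(w)$ steps. It
\emph{records} each positive $x$ that appears, unless it has already
recorded $2^k$ numbers, or a number $x'$ with $\mu(x')=\mu(x)$.

Given $n<\lambda(w)$, take the least $k=\langle e,u \rangle$ that
records an $x$ with $\mu(x)=n$, and let $R(n,w)=x$ and $d(n,w)=u$. If
there is no such $k$, let $R(n,w)=2^n$ and $d(n,w)=0$. Let $M$ be as
in Lemma~\ref{request}, and let $\kappa$ be as in the proof of
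Theorem~\ref{codethm}. Let $c(0)=0$ and $c(x)=\kappa(M(x))$ for $x>0$.

Let $S$ be a solution to $c$, with $\fs(S)$ omitting $i$, and let $p$
be an idempotent on $S$. Set $q=7^{i+2}$. Choose $u \geq 0$ such that
$M(w)+u \equiv 1+7^{i+1} \pmod q$ for almost all $w$. We claim that,
for every $e$, if $W_e^{\emptyset^{(4)}} \subseteq S$ then $\mu$ takes
fewer than $2^{\langle e,u \rangle}$ values on the positive elements
of $W_e^{\emptyset^{(4)}}$.

Suppose that this fails for $e$, and let $k=\langle e,u \rangle$. With
oracle $\emptyset^{(4)}$ and no time bound, $k$ would record a set $F
\subseteq S$ of size $2^k$, using finitely many steps and queries. By
Lemma~\ref{oracle}, for almost all $w$ it records the same set $F$
when working for $w$. Fix such a $w \in \fs(S \setminus F)$ with $x
\ll w$ for all $x \in F$ and $M(w)+u \equiv 1+7^{i+1} \pmod q$. The
requirements below $k$ record at most $2^k-1$ numbers in all. So for
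some $x \in F$ we have $R(\mu(x),w)=x$ and $d(\mu(x),w)=u$. Then $x+w
\in \fs(S)$ and $c(x+w)=\kappa(M(w)+u)=i$. This contradiction proves
the claim.

It follows that $S$ has no infinite $\Sigma^0_5$ subset. For the
remaining assertion, we may assume that $S$ is apart, since every
solution computes an apart solution. The claim then says that
$W_e^{\emptyset^{(4)}} \subseteq S$ implies
$|W_e^{\emptyset^{(4)}}|<2^{\langle e,u \rangle}$. We finish with
Jockusch's argument~\cite{J} relating effective immunity to DNC
functions. Let $v$ be a computable function such that
$W_{v(e)}^{\emptyset^{(4)}}$ is the finite set with canonical index
$\Phi_e^{\emptyset^{(4)}}(e)$, or is empty if this computation
diverges. The function taking $e$ to the canonical index of the set of
the first $2^{\langle v(e),u \rangle}$ elements of $S$ is
$S$-computable, and is DNC relative to $\emptyset^{(4)}$.
\end{proof}

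\section{Open Questions}
\label{open}

Since thin-HT follows from HT, it is provable in ACA$_0^+$. The
strongest possible sharpening of our results would be a reversal,
which we have not been able to prove.

\begin{q}
Does thin-HT imply ACA$_0^+$ over RCA$_0$?
\end{q}

A positive answer would show that thin-HT is equivalent to HT and is
not provable in ACA$_0$, answering two questions in \cite{HR}. Bounds
at fixed finite levels, such as ours, decide neither of them.

Our construction does not iterate as it stands. The first entry of
$L_2(x)$ approximates $g$, but the other entries may branch off from
$g$ at fixed nodes, however large $\lambda(x)$ is. If we apply a jump
approximation like $J$ to these entries, then a fixed incorrect string
can remain a node for almost all $x$, and the analog of
Lemma~\ref{approx}(2) can fail. The following are natural next steps.

\begin{q}
Is there a computable instance of thin-HT whose solutions all compute
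$\emptyset^{(4)}$? Is there one with no arithmetic solution?
\end{q}

\end{document}
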